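\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newtheorem*{FHthm}{Flapan and Howards' Theorem}
\newtheorem*{FTthm}{Flapan and Tamvakis' Theorem}
\newtheorem*{Zthm}{Zimmermann's Theorem}
\newtheorem*{BGTthm}{Breuillard, Green, and Tao's Theorem}
\newtheorem*{SSthm}{Scharlemann and Schultens' Theorem}
\newtheorem*{Sthm}{Schultens' Theorem}
\newtheorem*{pared}{Decomposition Theorem for Pared Manifolds}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TSG}{\mathrm{TSG}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\step}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}

\title{Hurwitz Bounds for Symmetries of Graphs and 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

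\begin{document}

\begin{abstract}
We prove a 3-dimensional version of Hurwitz's theorem: there is an absolute constant $C$ such that every finite group acting on a closed, connected, orientable 3-manifold of Heegaard genus $g\geq 4$ has a normal cyclic subgroup of index at most $Cg^2$. Moreover, either the group has order at most $C_\varepsilon g^{1+\varepsilon}$, or it has a cyclic subgroup of index at most $C_\varepsilon g$. The action need not preserve a splitting of genus $g$. We obtain a bound of the same kind for the topological symmetry group of any 3-connected graph in a closed orientable 3-manifold whose spheres all separate. In the other direction, we show that the quadratic bound is optimal, and that simple groups acting on hyperbolic 3-manifolds violate every linear bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a graph embedded in a closed, connected, orientable 3-manifold $M$. The automorphisms of $\Gamma$ that are induced by homeomorphisms of $(M,\Gamma)$ form the {\it topological symmetry group} $\TSG(\Gamma,M)$. Those induced by orientation preserving homeomorphisms form the subgroup $\TSG_+(\Gamma,M)$. The embedding is {\it chiral} if no homeomorphism of $(M,\Gamma)$ reverses the orientation of $M$.

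In $S^3$, the symmetries of a graph are severely limited. A non-planar graph without involutions has only chiral embeddings \cite{Fl}, and if $\Gamma$ is 3-connected then $\TSG_+(\Gamma,S^3)$ is isomorphic to a subgroup of $\mathrm{SO}(4)$ \cite{FNPT}. The following two theorems show that limitations persist in other manifolds.

\begin{FHthm}\cite{FH}
Each irreducible $M$ determines a number $n_M$ with the following property. If a graph has no involution and has a 3-connected minor of genus greater than $n_M$, then all of its embeddings in $M$ are chiral.
\end{FHthm}

\begin{FTthm}\cite{FT}
Each irreducible $M$ determines a number $d_M$ that bounds the order of every non-abelian simple group of the form $\TSG_+(\Gamma,M)$.
\end{FTthm}

The first theorem concerns graphs with few automorphisms. The second concerns only simple groups, and its constant is defined using the symmetry groups of the geometric pieces of $M$. One would like to bound all of the symmetries of an embedded graph by a single numerical measure of $M$, as Hurwitz's bound $84(g-1)$ does for surfaces. A finite group acting on $M$ is contained in the topological symmetry group of the 1-skeleton of an invariant triangulation. So any such result has to include a Hurwitz theorem for finite group actions on 3-manifolds.

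The natural measure is the Heegaard genus $g(M)$. Cyclic groups must be set aside, since the cyclic covers of a surface bundle dual to a fiber of genus $h$ all have Heegaard genus at most $2h+1$. Our first result shows that a linear bound fails even after this allowance is made.

\begin{theorem}\label{examples}
\begin{enumerate}
\item For infinitely many $g$, some closed 3-manifold of Heegaard genus $g$ admits an action of a group of order $2(g+1)^2$ which has no non-trivial normal cyclic subgroup and no cyclic subgroup of index at most $g$.
\item For every odd $m\geq 3$, the alternating group $A_{m^2}$ acts freely on a closed hyperbolic 3-manifold of Heegaard genus $O(|A_{m^2}|/m)$.
\end{enumerate}
\end{theorem}

Our main result says that nothing much worse can happen. We call $M$ {\it elementary} if it has one of the geometries $S^3$, $S^2\times\R$, $\mathbb{E}^3$, Nil, or Sol. Such a manifold is a lens space (we include $S^3$ and $S^2\times S^1$), $\R P^3\#\R P^3$, a Seifert fibered space over $S^2$ with three exceptional fibers, a torus bundle, or a union of two twisted $I$-bundles over the Klein bottle. In particular, every $M$ with $g(M)\geq 4$ is non-elementary. The elementary manifolds play the role of the sphere and the torus in Hurwitz's theorem.

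\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If a finite group $G$ acts on a closed, connected, orientable, non-elementary 3-manifold of Heegaard genus $g$, then either $|G|\leq C_\varepsilon g^{1+\varepsilon}$, or $G$ has a cyclic subgroup of index at most $C_\varepsilon g$.

Furthermore, there is an absolute constant $C$ such that $G$ always has a normal cyclic subgroup of index at most $Cg^2$.
\end{theorem}

By Theorem~\ref{examples}(1), both bounds on the index are optimal up to the constants. Homeomorphisms of a pair $(M,\Gamma)$ need not have finite order, but they obey almost the same bound.

\begin{theorem}\label{graphs}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $M$ be a closed, connected, orientable 3-manifold of Heegaard genus $g$ in which every sphere separates, and let $\Gamma$ be a 3-connected graph embedded in $M$. Then one of the following holds.
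\begin{enumerate}
\item $\TSG(\Gamma,M)$ has order at most $C_\varepsilon(g+1)^{1+\varepsilon}$.
\item $\TSG(\Gamma,M)$ has a 2-generator abelian subgroup of index at most $C_\varepsilon(g+1)$.
\item $M$ has a Euclidean, Nil, or Sol prime summand, and $\TSG(\Gamma,M)$ has a metabelian subgroup of index at most $96$.
\end{enumerate}
\end{theorem}

Two generators are needed in (2), because $\Z_n\times\Z_n$ already occurs for graphs in a ball \cite{FNPT}. Neither hypothesis can be dropped. The symmetric group $S_n$ is induced on a planar $K_{2,n}$ in any $M$. It is also induced on $K_{3,n}$ in the double of a handlebody neighborhood of that graph, as in \cite{FY}, and this double has Heegaard genus $2n-2$.

For example, for simple groups we obtain the following. By Theorem~\ref{examples}(2), its last assertion is false for $\varepsilon=0$.

\begin{corollary}\label{simple}
Let $G$ be a non-abelian simple group which either acts as in Theorem~\ref{main} or is a topological symmetry group as in Theorem~\ref{graphs}. Then $|G|=O((g+1)^2)$. If $G$ acts on a closed orientable hyperbolic 3-manifold of Heegaard genus $g$, then $|G|\leq C_\varepsilon g^{1+\varepsilon}$.
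\end{corollary}

Earlier general bounds on finite group actions, due to Kojima \cite{Ko} and Zimmermann \cite{Z2}, have constants that depend on the manifold. A group that preserves a Heegaard surface of genus $g\geq2$ has order at most $48(g-1)$ (see \cite{Z3}), but the least genus of an invariant surface is not bounded by any function of $g(M)$. The closest predecessor of Theorem~\ref{main} is the following, which treats one manifold of each genus.

\begin{Zthm}\cite{Z1}
A finite group of orientation preserving diffeomorphisms of the connected sum of $g\geq 15$ copies of $S^2\times S^1$ has a normal cyclic subgroup of index at most $24g(g-1)$.
\end{Zthm}

The heart of our proof is the hyperbolic case. It builds on Lackenby's idea \cite{L1,L2} that a regular cover of small Heegaard genus has a covering group whose Cayley graph is a poor expander. For the regular covers of one fixed closed hyperbolic manifold, the dichotomy in Theorem~\ref{main} can be obtained by combining his inequality with work of Breuillard and Tointon \cite{BT}, with constants that depend on the base. What is new here is an estimate that is uniform over all quotient orbifolds, whatever their volume, injectivity radius, or singular set. Our passage from graphs to finite group actions follows the strategy of \cite{FH} and \cite{FT}, with the addition that we keep control of the Heegaard genus and allow $M$ to be reducible. Because we use \cite{BGT}, our constants are not explicit.

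Graphs are finite, with no loops or multiple edges. A graph is {\it 3-connected} if it has at least four vertices and remains connected when any two or fewer are deleted. All 3-manifolds are connected and orientable. Group actions are smooth and faithful, and may reverse orientation. If $X$ has boundary, then $g(X)$ is the least genus of a splitting of $X$ into a handlebody and a compression body. For a cusped manifold we use its compact core. We use geometrization \cite{MT} and the additivity of Heegaard genus under connected sum \cite{Hak} without further comment. The constants implied by $O(\cdot)$ are absolute.

Section 2 contains the examples of Theorem~\ref{examples}. In Section 3 we deduce the remaining results from two propositions, whose proofs occupy Sections 4 and 5.

\section{Highly symmetric manifolds}

\begin{proof}[Proof of Theorem~\ref{examples}(1)]
Let $p$ be an odd prime and let $\zeta=e^{2\pi i/p}$. Let $G$ be the group of isometries of $S^3\subseteq\mathbb{C}^2$ generated by the maps taking $(z,w)$ to $(\zeta z,w)$, to $(\bar z,w)$, and to $(w,z)$. Then $|G|=8p^2$, and the orbit of $(1,0)$ has $2p$ points. Remove equal small balls around these points and double the result. This gives an action of $G$ on the connected sum of $g=2p-1$ copies of $S^2\times S^1$, and $|G|=2(g+1)^2$.

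The diagonal subgroup $P\cong \Z_p^2$ is normal. The quotient $G/P$ is dihedral of order $8$, and it acts faithfully and irreducibly on $P$. A normal cyclic subgroup therefore meets $P$ trivially, so it centralizes $P$, and so it is trivial. Finally, every element of $G$ has order at most $4p$, so every cyclic subgroup has index at least $2p=g+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(2)]
Let $\Omega=\Z_m\times\Z_m$. Define permutations of $\Omega$ by $a(x,y)=(x+1,y)$ and $b(x,y)=(x,y+1)$. Let $r$ agree with $a$ on the row $y=0$ and fix all other points, and let $s$ agree with $b$ on the column $x=0$ and fix all other points. These permutations are even because $m$ is odd. The group they generate contains the shift of each row and of each column, so it is 2-transitive. It also contains the 3-cycle $[r,s]$. Hence it is $A_{m^2}$.

Let $\alpha$ be the automorphism of the free group $F_3=\langle u,r,s\rangle$ which fixes $u$ and $r$ and sends $s$ to $usu^{-1}$. Let $\Pi=F_3\rtimes_\alpha\Z$, with projection $\varphi:\Pi\to\Z$. Since $[a,b]=[a,r]=[b,s]=1$, we obtain a surjection $\Pi\to A_{m^2}$ by sending the stable letter to $a$, the generator $u$ to $ab^{-1}$, and $r$ and $s$ to the permutations of the same name.

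We realize $\alpha$ by an orientation preserving diffeomorphism of the genus 3 handlebody. The twists about meridian disks act trivially on $F_3$, and the group they generate contains independent pseudo-Anosov maps of the boundary. After composing with a suitable element of this group, our diffeomorphism is therefore pseudo-Anosov on the boundary. Let $\theta:N\to\R/\Z$ be the mapping torus of this boundary map. Then $N$ is a closed hyperbolic manifold \cite{Th} which does not depend on $m$. There is a surjection $\pi_1(N)\to\Pi$ whose composition with $\varphi$ is $\theta_*$. Thus $\pi_1(N)$ acts on $\Omega$, and we get a connected cover $N_m=(\widetilde N\times\Omega)/\pi_1(N)$ of degree $m^2$.

\medskip
\noindent{\bf Claim:} $g(N_m)=O(m)$.
\medskip

\noindent{\bf Proof of Claim:} By piecewise linear approximation, we may fix a triangulation of $N$ for which the fibration $\theta$ is affine on simplices and non-constant on edges. Since $\theta$ is a fibration, the part of the link of each vertex that is spanned by its lower neighbors is acyclic. Thus the dual 3-cell of each vertex meets the union of the dual 3-cells of its lower neighbors in a disk.

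Lift $\theta$ to $\tilde\theta:\widetilde N\to\R$, and fix a lift $\tilde v$ of each vertex $v$ of $N$. The vertices of $N_m$ are the pairs $(\tilde v,\omega)$ with $\omega\in\Omega$. Put $f(x,y)=x+y$ for $0\leq x,y<m$, and define the {\it height} of $(\tilde v,\omega)$ to be $\tilde\theta(\tilde v)-f(\omega)$. Each neighbor of $(\tilde v,\omega)$ has the form $(w\tilde v',\omega)=(\tilde v',w^{-1}\omega)$, where $w$ belongs to a finite subset of $\pi_1(N)$ that does not depend on $m$. Unless $\omega$ lies within a bounded distance of the row $y=0$ or the column $x=0$, we have $f(w^{-1}\omega)=f(\omega)-\theta_*(w)$ for all of these $w$. In that case the neighbor has height $\tilde\theta(w\tilde v')-f(\omega)$. So at all but $O(m)$ vertices, the neighbors of smaller height are exactly those that are lower with respect to $\theta$, and there are no neighbors of equal height.

Now build $N_m$ by adding the dual 3-cells in order of height. All but $O(m)$ of them are attached along a disk, and these do not change the manifold. Each of the others has a bounded number of faces, and so contributes a bounded number of handles. Hence $N_m$ has a decomposition with $O(m)$ handles, which proves the claim.
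\medskip

The regular cover of $N$ with covering group $A_{m^2}$ covers $N_m$ with degree $|A_{m^2}|/m^2$. By lifting a Heegaard splitting of $N_m$, we see that its Heegaard genus is $O(|A_{m^2}|/m)$.
\end{proof}

\section{Bounding symmetry}

Generating sets will always be symmetric and contain the identity. If $S$ generates a finite group $G$, then $\diam(G,S)$ denotes the least positive integer $D$ with $S^D=G$. Our theorems rest on the following two propositions.

\begin{prop}\label{hyp}
There is an absolute constant $C_0$ with the following property. If $G$ is a group of orientation preserving isometries of a finite volume hyperbolic 3-manifold $X$, then $G$ has a generating set $S$ such that
$$|G|\leq C_0\,g(X)\,\diam(G,S).$$
\end{prop}

\begin{prop}\label{rigid}
Let $M$ and $\Gamma$ be as in Theorem~\ref{graphs}. Then $\TSG_+(\Gamma,M)$ is a quotient of a finite group $K$ for which one of the following holds.
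\begin{enumerate}
\item $K$ acts, preserving orientation, on a connected summand of $M$ (possibly $M$ itself or $S^3$).
\item A subgroup of index at most $42g$ in $K$ acts on a flat torus by orientation preserving isometries.
\end{enumerate}
\end{prop}

Proposition~\ref{hyp} says that a group which is large compared with the genus must have a long, thin Cayley graph. To exploit this we need some group theory. A finite symmetric set $A$ containing the identity is a {\it $\lambda$-approximate group} if $A^2\subseteq TA$ for some symmetric set $T$ with $|T|\leq\lambda$.

\begin{BGTthm}\cite[Theorem 1.6]{BGT}
For every $\lambda$ there is a number $k$ with the following property. If $A$ is a $\lambda$-approximate group, then there are subgroups $H\trianglelefteq G_0\leq\langle A\rangle$ such that $H\subseteq A^4$, the set $A$ is covered by $k$ left cosets of $G_0$, and $G_0/H$ is nilpotent of class at most $k$ with at most $k$ generators.
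\end{BGTthm}

The next lemma is due to Breuillard and Tointon \cite{BT}. We include a proof because it matters to us that the constant does not depend on $|S|$.

\begin{lemma}\label{long}
For every $\delta>0$ there is a $c>0$ such that if $D=\diam(G,S)\geq|G|^\delta$, then $G$ has an element of order at least $cD$. If in addition $G$ is non-abelian and simple, then $|G|\leq 1/c$.
\end{lemma}

\begin{proof}
In this proof all constants depend only on $\delta$. We may assume that $D$ is large. Consider the integers $n=5^i\lceil D^{1/4}\rceil$ with $0\leq i\leq\frac14\log_5D$. The product of the corresponding ratios $|S^{5n}|/|S^n|$ is at most $|G|\leq D^{1/\delta}$. Hence there is an $n$ with $D^{1/4}\leq n\leq 2D^{1/2}$ and $|S^{5n}|\leq 5^{4/\delta}|S^n|$.

Let $T\subseteq S^{4n}$ be maximal such that the sets $tS^n$, for $t\in T$, are disjoint. Then $|T|\leq5^{4/\delta}$ and $S^{4n}\subseteq TS^{2n}$. So we may apply the above theorem to $A=S^{2n}$ with $\lambda=2\cdot5^{4/\delta}$. The number of left cosets of $G_0$ that meet $S^i$ increases strictly with $i$ until all cosets are met. Since $2n\geq k$, it follows that $[G:G_0]\leq k$. Hence $G=S^kG_0$, and $G_0$ is generated by $S^{2k}\cap G_0$.

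Let $m$ be the exponent of $Q=G_0/H$. Since $Q$ is nilpotent, it has an element of order $m$. Each factor $B$ of the lower central series of $Q$ is abelian of order at most $m^\rho$, for a constant $\rho$. Also, $B$ is generated by iterated commutators which have bounded length as words in $S$. By adjoining these generators one at a time and omitting the redundant ones, we get a chain of subgroups of $B$ with indices $2\leq n_j\leq m$, where $\prod n_j\leq m^\rho$. Every element of $B$ is a product of at most $\sum(n_j-1)$ of these generators. Since $(x-1)/\log x$ is increasing, this sum is at most $\rho m$.

Thus, for a constant $L$, every element of $Q$ is represented by an element of $S^{Lm}$. As $H\subseteq S^{8n}$, we conclude that
$$D\leq k+Lm+16D^{1/2}.$$
So $m\geq D/2L$ when $D$ is large, which gives the first assertion. In particular, $Q$ is non-trivial. If $G$ is non-abelian and simple, then this forces $G_0\neq G$, and hence $|G|\leq k!$.
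\end{proof}

We also need two results on the JSJ decomposition of a closed irreducible manifold $M$ of Heegaard genus $g$. We state them for non-elementary $M$ with a non-empty family of JSJ tori.

\begin{SSthm}\cite{SS}
If $p$ of the pieces are not Seifert fibered, then $p\leq g-1$. If the Seifert fibered pieces have $f$ exceptional fibers in all, and their base surfaces have total Euler characteristic $\chi$, then $f-\chi\leq 3g-3-p$.
\end{SSthm}

\begin{Sthm}\cite{Sc}
Let $X_1,\dots,X_k$ be the pieces, and let $n_j$ be the largest number of disjoint non-parallel essential annuli in $X_j$. Then $\sum g(X_j)\leq 5g+k-5+4\sum n_j$.
\end{Sthm}

Each JSJ piece of a non-elementary irreducible manifold is hyperbolic, or Seifert fibered over an orbifold $B$ with $\chi(B)<0$, or a twisted $I$-bundle over the Klein bottle. We call these {\it hyperbolic}, {\it Seifert}, and {\it Klein pieces}, respectively.

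\begin{lemma}\label{count}
Let $M$ be a closed irreducible 3-manifold of Heegaard genus $g$.
\begin{enumerate}
\item If $M$ is non-elementary, then the base orbifolds of its Seifert pieces satisfy $\sum|\chi(B)|\leq 3g$. If it has no Seifert pieces, then its hyperbolic pieces satisfy $\sum g(X)=O(g)$.
\item $M$ contains at most $21g$ disjoint non-parallel incompressible tori.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is itself Seifert fibered over $B$, then the orbifold group of $B$ has $g$ generators. A surface subgroup of index $n$ then has $n(g-1)+1$ generators, and so $|\chi(B)|\leq g$. In the other cases the first assertion follows from Scharlemann and Schultens' Theorem, which also shows that there are at most $g$ hyperbolic pieces. Disjoint one-sided surfaces are independent in $H_2(M;\Z_2)$, so $M$ contains at most $g$ disjoint twisted $I$-bundles over the Klein bottle. Now $n_j$ is zero for a hyperbolic piece and is a fixed number for a Klein piece. Thus the second assertion of (1) follows from Schultens' Theorem.

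For (2), an elementary manifold contains at most one such torus, because the complementary regions are $I$-bundles. In a non-elementary manifold, we may isotop and enlarge the family so that it consists of the JSJ tori together with vertical tori in Seifert pieces. Each complementary region is then hyperbolic, or a twisted $I$-bundle over the Klein bottle, or fibered over an orbifold with $\chi\leq-1/6$. So there are at most $g+g+18g$ regions. The dual graph has first Betti number at most $g$, and hence it has at most $21g$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ denote the manifold. In proving the first assertion we may pass to a subgroup of index at most $2$, and so we assume that $G$ preserves orientation.

\medskip
\noindent{\bf Case 1:} $M$ is reducible.
\medskip

Here we use only that $M\neq S^2\times S^1$. First consider any $e$ disjoint non-parallel essential spheres in $M$. Suppose that their dual graph has first Betti number $b$, and that they cut $M$ into $v$ punctured 3-spheres and $n$ other regions. Then $n+b\leq g$ and $e=v+n+b-1$. Each punctured 3-sphere has at least three boundary components, so $2e\geq 3v+n$. It follows that $e\leq 2n+3b-3\leq 3g$.

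By the equivariant sphere theorem \cite{MSY}, there is an essential sphere $\Sigma$ whose translates under $G$ are disjoint or equal. These translates fall into at most $3g$ parallelism classes. Each class is linearly ordered, and its stabilizer preserves or reverses the order. Hence there are at most $6g$ translates, and the subgroup that preserves $\Sigma$ and each of its sides has index at most $12g$. This subgroup acts faithfully on $\Sigma$, so it is isomorphic to a finite subgroup of $\mathrm{SO}(3)$. Every such group has a cyclic subgroup of index at most $12$. Thus $G$ has a cyclic subgroup of index at most $144g$.

\medskip
In the remaining cases $M$ is irreducible, and by Meeks and Scott \cite{MS} we may take its JSJ tori to be invariant under $G$.

\medskip
\noindent{\bf Case 2:} $M$ has a Seifert piece $X$.
\medskip

Let $B$ be the base orbifold of $X$, and let $H$ be the stabilizer of $X$. By Lemma~\ref{count}, we have $[G:H]\,|\chi(B)|\leq 3g$. The fiber subgroup of $\pi_1(X)$ is characteristic, so by \cite{MS} we may take the fibration to be invariant under $H$. The kernel of the action of $H$ on $B$ acts faithfully on a regular fiber and preserves its orientation, so this kernel is cyclic. A compact 2-orbifold with negative Euler characteristic has $\chi\leq-1/84$. By applying this to $B/H$, we see that the kernel has index at most $84|\chi(B)|$ in $H$. Hence it has index at most $252g$ in $G$.

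\medskip
\noindent{\bf Case 3:} $M$ has no Seifert piece.
\medskip

Since $M$ is non-elementary, it has a hyperbolic piece $X$, which may be all of $M$. Let $H$ be the stabilizer of $X$ and let $k=[G:H]$. By Lemma~\ref{count}, we have $k\,g(X)=O(g)$.

We recall why $H$ injects into $\mathrm{Out}(\pi_1(X))$. An element of prime order in the kernel would have a lift to the universal cover that commutes with $\pi_1(X)$. This lift has the same order, as $\pi_1(X)$ has trivial center. By Smith theory its fixed set is a line, and $\pi_1(X)$ would act freely and properly on this line, which is impossible. So by Mostow--Prasad rigidity, $H$ is isomorphic to a group of orientation preserving isometries of the interior of $X$.

Proposition~\ref{hyp} now gives a generating set of $H$ whose diameter $D$ satisfies $|H|\leq C_0g(X)D$. Let $\delta=\varepsilon/(1+\varepsilon)$. If $D<|H|^\delta$, then $|H|\leq(C_0g(X))^{1+\varepsilon}$, and therefore
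$$|G|=k|H|\leq (C_0\,k\,g(X))^{1+\varepsilon}\leq C_\varepsilon g^{1+\varepsilon}.$$
Otherwise, by Lemma~\ref{long}, $H$ has a cyclic subgroup of order at least $cD$. Its index in $G$ is at most $C_0\,k\,g(X)/c\leq C_\varepsilon g$.

\medskip
This proves the first assertion. For the second, we take $\varepsilon=1$. If $|G|\leq C_1g^2$, then we use the trivial subgroup. Otherwise $G$ has a cyclic subgroup of index $n\leq C_1g$. By a theorem of Lucchini \cite[Theorem 2.20]{Is}, the normal core of a cyclic subgroup of index $n$ has index at most $n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $K$ be given by Proposition~\ref{rigid}. The conclusions pass to quotients, and $\TSG_+(\Gamma,M)$ has index at most $2$ in $\TSG(\Gamma,M)$. So it suffices to prove them for $K$, with $48$ in place of $96$.

A finite group of orientation preserving isometries of a flat torus has a subgroup of translations of index at most $6$. Thus the second alternative of Proposition~\ref{rigid} gives conclusion (2). So suppose that $K$ acts on a summand $M_1$ of $M$. Then $g(M_1)\leq g$ and $M_1\neq S^2\times S^1$. If $M_1$ is non-elementary we apply Theorem~\ref{main}, and if $M_1=\R P^3\#\R P^3$ we apply Case 1 of its proof.

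In the remaining cases, $K$ preserves a geometric structure on $M_1$ modeled on $S^3$, $\mathbb{E}^3$, Nil, or Sol \cite{DL,MS}. So $K$ is a quotient of a discrete cocompact group of isometries of the model space. For $S^3$, it follows that $K$ is a quotient of a finite subgroup of $\mathrm{SU}(2)\times\mathrm{SU}(2)$. A finite subgroup of $\mathrm{SU}(2)$ has a cyclic subgroup of index at most $12$, so we get conclusion (2). For the other three geometries, a discrete cocompact group meets the group of translations $\R^3$, Nil, or Sol in a subgroup of index at most $48$ (see \cite{Sco}). These three groups are metabelian, so we get conclusion (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{simple}]
For group actions, the quadratic bound is immediate from Theorem~\ref{main}. For graphs, we apply Theorem~\ref{graphs} with $\varepsilon=1$. In case (3) we have $|G|\leq96!$. In case (2) we use the theorem of Chermak and Delgado that a finite group with an abelian subgroup of index $n$ has a normal abelian subgroup of index at most $n^2$ \cite[Theorem 1.41]{Is}. The last assertion follows from Case 3 above and the second part of Lemma~\ref{long}.
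\end{proof}

\section{Proof of Proposition~\ref{hyp}}

We will sweep out $X$ by surfaces of area $O(g(X))$, and use one of them to cut a Cayley graph of $G$ into two large parts by removing $O(g(X))$ vertices. The use of straightened sweepouts goes back to Bachman, Cooper, and White \cite{BCW}; see also \cite{L1}. The main point is to choose the Cayley graph so that no constant depends on the orbifold $X/G$.

For a function $u$ of bounded variation, $|\nabla u|$ denotes its variation measure. Our functions will be integer valued, so that $|\nabla u|$ is area measure on the set where $u$ jumps, weighted by the size of the jump.

\begin{proof}
Write $X=\HH^3/\Lambda_0$ and $g=g(X)$. Let $\Lambda\leq\mathrm{PSL}(2,\mathbb{C})$ be the discrete group of all lifts of elements of $G$, so that $G=\Lambda/\Lambda_0$. By the Margulis Lemma, there is an absolute constant $\mu>0$ such that the elements of $\Lambda$ which move any given point less than $2\mu$ generate an elementary group.

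\step{Step 1: We find a connected invariant set $Z\subseteq\HH^3$, each of whose points is moved less than $\mu/2$ by at most $144$ elements of $\Lambda$.}

Call an element of $\Lambda$ {\it large} if its order is infinite or greater than $6$. A discrete elementary group is finite, or acts on a horosphere with a group of translations of index at most $6$, or preserves a geodesic. Two facts follow from this classification. First, any two large elements of such a group have the same fixed set at infinity. Second, such a group has an abelian subgroup of index at most $12$ whose torsion subgroup is cyclic.

Given the fixed set $\xi$ at infinity of a large element, let $T_\xi$ be the set of points that are moved less than $\mu$ by some large element with fixed set $\xi$. Each non-empty $T_\xi$ is an open tube around a geodesic or an open horoball. By the first fact, distinct sets $T_\xi$ are at least $\mu/2$ apart. Let $Z$ be the complement of their union. Then $Z$ is non-empty and invariant under $\Lambda$, and $Z/\Lambda_0$ is compact. A segment joining two points of $Z$ meets only finitely many $T_\xi$, and it can be rerouted along their boundaries. Hence $Z$ is connected.

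Let $x\in Z$. The elements which move $x$ less than $\mu/2$ generate an elementary group. Let $A$ be an abelian subgroup of it as in the second fact. If two of these elements $\gamma$ and $\gamma'$ lie in the same left coset of $A$, then $\gamma^{-1}\gamma'\in A$ moves $x$ less than $\mu$, and so it has order at most $6$. A cyclic group has at most $12$ elements of order at most $6$. This gives the bound $12\cdot12=144$.

\step{Step 2: We define the generating set $S$.}

Let $R=\mu/4$ and $r=R/4$. Choose a maximal $r$-separated subset of $Z/\Lambda$ with respect to the metric of $\HH^3/\Lambda$, and let $P\subseteq Z$ be its preimage. Call two points of $P$ {\it adjacent} if their distance is less than $2r$; we allow the points to be equal. The open balls of radius $r$ around the points of $P$ cover the connected set $Z$, so adjacency makes $P$ into a connected graph. Let $\Delta\subseteq P$ be a maximal connected set of vertices lying in distinct $\Lambda$-orbits. Then $\Delta$ contains exactly one point of each orbit.

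Consider the elements $\gamma\in\Lambda$ for which some point of $\gamma\Delta$ is adjacent to a point of $\Delta$. They generate $\Lambda$, because $P$ is connected. We let $S$ be their image in $G$.

There is an absolute constant $\kappa$ such that each $y\in\HH^3$ lies in the ball $B(\gamma p,R)$ for at most $\kappa$ pairs $(\gamma,p)\in\Lambda\times\Delta$. Indeed, points of $P$ in different orbits are at least $r$ apart, so boundedly many $p$ occur. By Step 1, at most $144$ elements $\gamma$ occur for each $p$.

Fix a lift $\gamma_h\in\Lambda$ of each $h\in G$, and write $B_{h,p}=B(\gamma_hp,R)$. Let $U\subseteq X$ be the image of the open $R$-neighborhood of $Z$, and note that $U$ has compact closure. Let $\nu$ be a measure on $U$ with lift $\tilde\nu$. By translating the balls into a fundamental domain for $\Lambda_0$, we obtain
\begin{equation}\label{overlap}
\sum_{h\in G}\ \sum_{p\in\Delta}\tilde\nu(B_{h,p})\leq\kappa\,\nu(U).
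\end{equation}

\step{Step 3: We find integer valued functions $u_0=0,u_1,\dots,u_n=1$ on $U$ such that $\int_U|u_j-u_{j-1}|=O(1)$ and $|\nabla u_j|(U)=O(g)$.}

First suppose that $X$ is closed. We use a layered triangulation, as in \cite{HS}. Take a Heegaard surface $\Sigma$ of genus $g$, and triangulate the two handlebodies by copies of one triangulation with $O(g)$ tetrahedra. After an isotopy, the two induced triangulations of $\Sigma$ have the same vertices. They are then related by a sequence of diagonal flips \cite{Hat}, and every intermediate triangulation has the same number of triangles.

List the tetrahedra of the first handlebody, then one tetrahedron layered on for each flip, and then the tetrahedra of the second handlebody. Together they form an oriented pseudomanifold. It has a map of degree one to $X$ which flattens the flip tetrahedra into $\Sigma$. For every $j$, the boundary of the sum of the first $j$ tetrahedra consists of $O(g)$ triangles.

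Homotop this map so that every simplex is geodesic. For almost every $x\in X$, let $u_j(x)$ be the number of preimages of $x$ in the first $j$ tetrahedra, counted with sign. Then $u_0=0$, and the last function is the degree, which is $1$. Geodesic tetrahedra have volume less than $2$, which gives the first estimate. The jumps of $u_j$ come from the $O(g)$ boundary triangles, each of which has area at most $\pi$. This gives the second estimate.

Now suppose that $X$ has cusps. By Thurston's hyperbolic Dehn filling theorem (see \cite[Chapter E]{BP}), there is a closed hyperbolic filling $X'$ and an embedding $U\to X'$ that distorts lengths by a factor of at most $2$. Since $g(X')\leq g$, we obtain the required functions by pulling back those for $X'$.

\step{Step 4: We use one of these functions to separate the Cayley graph.}

We lift each $u_j$ to the preimage of $U$. Let $b$ be the volume of a ball of radius $R$, and fix $p_0\in\Delta$. Define
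$$f_j=\frac1b\sum_{h\in G}\vol\{x\in B_{h,p_0}:u_j(x)\neq0\}.$$
Then $f_0=0$ and $f_n=|G|$. By applying (\ref{overlap}) to the measure $|u_j-u_{j-1}|\,d\vol$, we see that $|f_j-f_{j-1}|=O(1)$. So we can choose $j$ with $f_j=|G|/2+O(1)$. Let $u=u_j$.

Let $2\beta$ be the volume of a ball of radius $R/2$, so that $\beta\leq b/16$. By the Poincar\'e inequality, there is an absolute constant $\eta>0$ such that any integer valued function with variation less than $\eta$ on a ball of radius $R$ is constant outside a set of volume less than $\beta$. We call this constant the {\it value} of the ball.

Call $h\in G$ {\it bad} if $|\nabla u|(B_{h,p})\geq\eta$ for some $p\in\Delta$, and {\it good} otherwise. By (\ref{overlap}) and Step 3, there are only $O(g)$ bad elements.

Two balls of radius $R$ with adjacent centers contain a common ball of radius $R/2$. So if $u$ has variation less than $\eta$ on both, then their values agree. Since $\Delta$ is connected, the balls $B_{h,p}$ belonging to a good element $h$ have a common value $v(h)$. None of this depends on the choice of the lift $\gamma_h$, because $u$ is invariant under $\Lambda_0$. Thus, by the definition of $S$,
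\begin{equation}\label{agree}
v(h)=v(hs)\quad\text{whenever $s\in S$ and both $h$ and $hs$ are good.}
\end{equation}

Let $A_0$ and $A_1$ be the sets of good elements with $v(h)=0$ and with $v(h)\neq0$, respectively. Then $f_j\geq\frac{15}{16}|A_1|$ and $|G|-f_j\geq\frac{15}{16}|A_0|$. So each $A_i$ has at most $\frac{8}{15}|G|+O(1)$ elements, and therefore each has at least $\frac{7}{15}|G|-O(g)$ elements. Hence either $|G|=O(g)$, in which case we are done, or both $A_0$ and $A_1$ have at least $|G|/3$ elements.

\step{Step 5: We bound the diameter from below.}

We finish with the averaging argument of Babai and Szegedy \cite{BS}. Since $\sum_{t\in G}|A_0t\cap A_1|=|A_0||A_1|$, there is a $t\in G$ such that $at\in A_1$ for at least $|G|/9$ elements $a\in A_0$. Write $t=s_1\cdots s_D$, where $s_i\in S$ and $D=\diam(G,S)$. For each such $a$, it follows from (\ref{agree}) that $as_1\cdots s_i$ is bad for some $i$. For a given $i$, this holds for only $O(g)$ elements $a$. Therefore $|G|/9=O(gD)$, as required.
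\end{proof}

\section{Proof of Proposition~\ref{rigid}}

We use the following combination of the work of Jaco--Shalen, Johannson, and Thurston. See \cite{Bo2} or \cite{FH} for this formulation.

\begin{pared}\cite{JS,Jo,Th}
Let $E$ be a compact irreducible 3-manifold with non-empty boundary, and let $P\subseteq\partial E$ be a union of disjoint incompressible annuli. Suppose that each component of $F=\cl(\partial E-P)$ is incompressible and has negative Euler characteristic. Then there is a family $\sigma$ of disjoint incompressible tori and annuli with $\partial\sigma\subseteq\mathrm{int}(F)$, canonical up to isotopy of $(E,P)$, such that each piece $W$ of $E$ cut along $\sigma$ satisfies one of the following.
\begin{enumerate}
\item $W$ is Seifert fibered.
\item $W$ is an $I$-bundle whose $\partial I$-bundle is $W\cap F$.
\item $W-\cl(\partial W-F)$ has a complete finite volume hyperbolic metric with totally geodesic boundary.
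\end{enumerate}
\end{pared}

Steps 1--3 below adapt arguments of \cite{FH,FT,FY}. Steps 4--6 provide the control that we need over the resulting manifold.

\begin{proof}
Take a neighborhood $N(\Gamma)$ made up of a ball $N(v)$ for each vertex $v$ and a tube $N(e)$ for each edge $e$. Let $E=\cl(M-N(\Gamma))$. Then $\partial E$ is the union of the planar surfaces $F_v=E\cap N(v)$ and the annuli $P_e=E\cap N(e)$. Let $F=\bigcup F_v$ and $P=\bigcup P_e$. By smoothing and the uniqueness of regular neighborhoods, $\TSG_+(\Gamma,M)$ is the group of permutations of the surfaces $F_v$ that are induced by orientation preserving diffeomorphisms of $(E,F)$.

\step{Step 1: We arrange that $E$ is irreducible, and show that $F$ is incompressible.}

Write $E=E_0\#M_0$, where $M_0$ is closed and $E_0$ is the prime summand containing $\partial E$. Prime decompositions are unique up to a diffeomorphism that fixes the boundary pointwise (see \cite[Appendix A]{Bo1} and \cite[Section 3]{FY}). So every diffeomorphism of $E$ agrees on $\partial E$ with a diffeomorphism of $E_0$. Hence $\TSG_+(\Gamma,M)$ is a subgroup of $\TSG_+(\Gamma,M')$, where $M'=E_0\cup N(\Gamma)$ is a summand of $M$. The conclusion of the proposition passes to subgroups, so we may assume that $E$ is irreducible.

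Consider a properly embedded disk in $E$ with boundary $c\subseteq\mathrm{int}(F_v)$. It can be capped off in $N(v)$ to give a sphere, so it separates $E$. Since $\Gamma-v$ is connected, all of the annuli $P_e$ lie on one side of the disk. Thus $c$ bounds a disk in $F_v$, and so $F$ is incompressible. Every vertex has valence at least three, so the $P_e$ are incompressible and each $\chi(F_v)$ is negative. Let $\sigma$ be the family given by the Decomposition Theorem.

\step{Step 2: We show that each annulus $A$ of $\sigma$ cuts off a canonical region $R_A$ which meets $\partial E$ in an annulus.}

Suppose that the components of $\partial A$ lie in $F_v$ and $F_w$, where possibly $v=w$. We can cap off $A$ by disjoint disks in $N(v)$ and $N(w)$, so $A$ separates $E$. Since $\Gamma$ is 3-connected, the surfaces $F_x$ with $x\neq v,w$ and the annuli $P_e$ with $e\neq vw$ have connected union. So they all lie on one side of $A$. Let $R_A$ be the closure of the other side.

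Each component of $\partial A$ is essential in $F$, and hence has components of $\partial F$ on both sides of it. If $v\neq w$, it follows that $vw$ is an edge and that $R_A\cap\partial E$ consists of $P_{vw}$ and two collars. If $v=w$, then $\partial A$ cuts $F_v$ into three parts. The two outer parts meet $P$, so they do not lie in $R_A$. Thus $R_A\cap\partial E$ is the middle part. It does not meet $P$, so it is an annulus.

\step{Step 3: We find an invariant hyperbolic piece $W$, and define $K$.}

Each $R_A$ contains at most one $P_e$, so no two of these regions cover $E$. Hence any two are nested or disjoint. Let $E'$ be the closure of the complement of their union. By Step 2, the surface $\partial E'$ is obtained from $\partial E$ by replacing annuli with annuli. So it is connected and has genus at least two, and it meets every $F_v$.

Remove from $E'$ open collars of the tori of $\sigma$, and let $W$ be the component that contains $\partial E'$. Then $W$ is a piece of the decomposition. It is not Seifert fibered, because of the genus of $\partial E'$. It is not an $I$-bundle as in (2), because $W\cap F$ has at least four components. So $W$ is hyperbolic. We identify $W$ with the result of truncating the cusps equivariantly, so that $\cl(\partial W-F)$ consists of flat annuli and tori.

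Each orientation preserving diffeomorphism $h$ of $(E,F)$ can be isotoped to preserve $\sigma$ and the collars, and it then preserves $E'$ and $W$. By Mostow--Prasad rigidity for the double of $W$, together with Waldhausen's isotopy theorem \cite{Wa}, the restriction $h|W$ is isotopic to a unique isometry through diffeomorphisms of $(W,W\cap F)$. Let $K$ be the group of isometries that arise in this way. It is finite. Each isometry permutes the sets $W\cap F_v$ just as $h$ does, so $K$ maps onto $\TSG_+(\Gamma,M)$. Each isometry also permutes the tori of $\partial W$, and the slopes on them, just as $h$ does.

\step{Step 4: We extend the action of $K$ to a submanifold $Y$ of a summand $M_1$ of $M$, where $\partial Y$ consists of tori.}

Attach a 2-handle to $W$ along each annulus of $\cl(\partial E'-F)$. The components of $W\cap F$ are planar, so this turns $\partial E'$ into a union of spheres. Fill these spheres with balls, and call the result $Y$. The action of $K$ extends linearly over the 2-handles. It then extends over the balls, since finite actions on $S^2$ are conjugate to orthogonal ones.

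Let $M_1=Y\cup\cl(E'-W)$. To compare $M_1$ with $M$, cap off the outermost annuli $A$ of $\sigma$ by disjoint disks in the balls $N(v)$. Each resulting sphere bounds the union of $R_A$ with a product $D^2\times I\subseteq N(\Gamma)$. The manifold $M_1$ is obtained from $M$ by replacing each of these disjoint regions with a ball. Hence $M_1$ is a connected summand of $M$. In particular, $g(M_1)\leq g$ and every sphere in $M_1$ separates.

We call the components of $\cl(E'-W)$ {\it outer regions}. They are bounded by incompressible tori in the irreducible manifold $E$. Hence they are irreducible and have incompressible boundary.

\step{Step 5: We define the trivial components of $\partial Y$, and show that there are at most $42g$ others.}

Decompose $Y$ along spheres as $Y_1\#\cdots\#Y_n$, with each $Y_i$ irreducible. These spheres separate $M_1$, so each outer region is attached to only one $Y_i$. Let $Z_i$ be the union of $Y_i$ with the outer regions attached to it. Then $M_1=Z_1\#\cdots\#Z_n$, and so $\sum g(Z_i)\leq g$.

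Each $Y_i$ with non-empty boundary either is a solid torus or has incompressible boundary. We say that a component of $\partial Y$ is {\it trivial} if it is the boundary of a solid torus $Y_i$ for which $Z_i=S^3$. If $Y_i$ is any other solid torus, then it has one boundary component and $g(Z_i)\geq1$.

Now suppose that $\partial Y_i$ is non-empty and incompressible in $Y_i$. Then $Z_i$ is irreducible and $\partial Y_i$ is incompressible in $Z_i$. If $Y_i=T^2\times I$, then $\partial Y_i$ has two components. Otherwise, discard one boundary torus of each outer region that is homeomorphic to $T^2\times I$. At least half of the tori of $\partial Y_i$ remain. None of their complementary regions is a product, so no two of them are parallel. Thus in either case Lemma~\ref{count} shows that $\partial Y_i$ has at most $42g(Z_i)$ components. By summing over $i$, we see that $\partial Y$ has at most $42g$ non-trivial components.

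\step{Step 6: We obtain one of the two alternatives.}

A torus $T\subseteq\partial Y$ is trivial if and only if some slope on $T$ bounds a disk in $Y$, and filling the adjacent outer region along this slope gives $S^3$. An element of $K$ preserves $Y$. It acts on slopes in the same way as some diffeomorphism $h$ from Step 3, and $h$ permutes the outer regions. Hence $K$ preserves the set of trivial tori.

If $\partial Y$ has a non-trivial component $T$, then by Step 5 the stabilizer of $T$ has index at most $42g$ in $K$. This stabilizer acts faithfully on $T$ by orientation preserving flat isometries. So the second alternative holds.

Finally, suppose that every component of $\partial Y$ is trivial; this includes the case where $\partial Y$ is empty. Then each outer region is the exterior of a knot in $Z_i=S^3$. Its longitude is the unique slope that is null homologous in the region, so $K$ permutes these longitudes. Hence the action of $K$ extends over the Dehn filling of $Y$ along the longitudes. Each longitude meets the meridian of the solid torus $Y_i$ once, so filling $Y_i$ along it again gives $S^3$. The filled manifold is therefore diffeomorphic to $M_1$, and the first alternative holds.
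\end{proof}

\renewcommand{\refname}{References cited}

\end{document}
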